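\documentclass[10pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[UKenglish]{babel}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{zilber}{Zilber's Linearisation Theorem}
\newtheorem*{smallgroups}{Groups of Small Rank}
\newtheorem*{closedgroups}{Closed Irreducible Groups}

\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{step}{Step}[proposition]
\renewcommand{\thestep}{\arabic{step}}
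\newenvironment{proofstep}{\begin{proof}[Proof of Step \thestep]}{\end{proof}}

\title{Rank $3$ without the Bingo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, free of Sylow theory, of the Borovik--Deloro classification of irreducible modules of Morley rank $3$.
\end{abstract}

\section{The Result and its Background}

\subsection{The context}

When a group of finite Morley rank acts definably on an abelian group, no field of scalars comes with the action. The first question about an irreducible action of a connected group is whether such a field can be found. It can when the group has an infinite abelian normal subgroup (Zilber; see \cite[Chapter 9]{BN}), when the module is torsion-free \cite{LW}, and when the group is simple algebraic \cite{Bor}.

None of this applies to an unknown semisimple group acting on a module of prime exponent. Deloro \cite{Del} for modules of rank $2$, and then Borovik and Deloro \cite{BD} for modules of rank $3$, therefore analysed the group first, with the methods of the classification programme. The proof in \cite{BD}, which to our knowledge is the only one in the literature, divides into cases along the exponent of the module and the Pr\"ufer $2$-rank of the group. Among its ingredients are the classification of simple groups of even type \cite{ABC}, the theory of $N_\circ^\circ$-groups \cite{DJ}, the pseudoreflection theorem of \cite{BB}, the structure theory of definably linear groups begun in \cite{Poi}, and the analyses of small modules in \cite{Del, CD}.

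Here we look for the scalars first. This turns out to need none of the ingredients just listed.

\subsection{The result}

\begin{theorem*}
Let $V$ be an abelian group of Morley rank $3$, and let $G$ be a connected, non-soluble group of finite Morley rank with a definable, faithful action on $V$ for which $V$ is $G$-minimal. Then $V \simeq \K^3$ for a definable field $\K$, and:
\begin{itemize}
\item either $G = \PSL_2(\K) \times Z(G)$ and $V$ is the adjoint module of $\PSL_2(\K)$,
\item or $G = \SL_3(\K) \ast Z(G)$ and $V$ is the natural module.
\end{itemize}
\end{theorem*}

This implies the statement of \cite{BD}, which allows a third outcome: a simple bad group of rank $3$ acting in odd prime exponent. Fr\'econ \cite{Fre} later showed that no bad group of rank $3$ exists, and the form above is recorded in \cite{BDsurvey} as a consequence of the two papers together.

Beyond textbook material we use two results: Fr\'econ's theorem, and Wiscons' work on groups of rank $4$ \cite{Wis}, on which \cite{BD} also relies. Both concern abstract groups of rank at most $4$, whereas the problem is to control a group of unknown rank. They provide the base of an induction, and in particular keep bad groups of rank $3$ out of it.

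The main new tool is a criterion: an irreducible module is linear as soon as a single matrix coefficient, between two one-dimensional pieces, is generically semilinear. In a non-linear module this forces the stabiliser of a flag to have finite intersection with its generic conjugate. In a minimal counterexample some flag stabiliser has corank at most $2$, and so $\rk G \leq 4$. The same induction proves the rank $2$ theorem of \cite{Del} along the way.

Several ideas are borrowed. Embedding a module into a space of functions on the group is classical in representation theory, and the rigidity of definable field isomorphisms is folklore. Letting two conjugate transvection or pseudoreflection groups act on a plane is a standard device for linear groups; compare \cite{McL} and \cite[\S3]{BB}. From \cite{BD} we take the induction through centralisers of vectors, the rank estimates obtained by intersecting conjugates, and the count of pairwise disjoint subgroups of rank $1$.

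\subsection{Future directions}

The criterion holds in every rank. So does the argument for Step~\ref{st:centre} of Proposition~\ref{p:linearity}: an irreducible module $V$ for a connected group is linear whenever some definable, connected subgroup $A$ has $\rk [A,V] = 1$. This bears on the pseudoreflection problem discussed in \cite{BB, BDsurvey}. For general modules of rank $4$, on the other hand, the final count would no longer land among groups of rank at most $4$, and a further idea seems necessary.

\subsection{Prerequisites}\label{s:prerequisites}

We use the following from \cite{BN} without further mention: additivity of the rank, the descending chain condition, uniqueness of the generic type of a connected group, and Zilber's Indecomposability Theorem. An infinite group has an infinite, definable, connected, abelian subgroup. An infinite field is algebraically closed, has connected additive and multiplicative groups, and has no proper, infinite, definable subfield.

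We work in a sufficiently saturated structure. This is harmless: the hypotheses of the Theorem pass to elementary extensions, and the conclusion, which asserts the existence of parameters with certain first-order properties, comes back down. A \emph{generic} element is generic over all parameters chosen before it.

\begin{notation*}
Connected groups are always definable. A \emph{module} is a connected abelian group with a definable action, written on the left. Submodules are connected, so \emph{irreducible} means $G$-minimal. We write $[H,X]$ for the group generated by all $(h-1)x$ with $h \in H$ and $x \in X$, and $\cork H = \rk G - \rk H$.

A $G$-module is \emph{linear} if it has a definable vector space structure, over an infinite definable field, for which $G$ acts linearly. A non-trivial connected group is \emph{semisimple} if it has no infinite, definable, abelian, normal subgroup.
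\end{notation*}

\begin{zilber}[{\cite[Theorems 9.1 and 9.5]{BN}}]
Let $G$ be a connected group with an infinite, definable, abelian, normal subgroup. Then every faithful, irreducible $G$-module is linear.
\end{zilber}

By the Lie--Kolchin theorem it follows that a connected soluble group acts on an irreducible module either trivially, or by scalars on a one-dimensional vector space.

\begin{smallgroups}\
\begin{itemize}
\item A connected group of rank at most $2$ is soluble \cite{Che}.
\item A simple group of rank $3$ is $\PSL_2(\F)$ for a definable field $\F$ of rank $1$ \cite{Che, Fre}.
\item A simple group of rank $4$ has no proper definable subgroup of rank greater than $1$ \cite[Theorem A]{Wis}.
\end{itemize}
\end{smallgroups}

We shall apply these in the following form.
\begin{itemize}
\item[$(\ast)$] \emph{If $G$ is semisimple, has rank at most $4$, and has a proper definable subgroup of corank at most $2$, then $\rk G = 3$ and $G/Z(G) \simeq \PSL_2(\F)$.}
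\end{itemize}
Indeed, let $N$ be a minimal non-trivial, connected, normal subgroup. It is non-soluble, so $N/Z(N)$ is simple of rank $3$ or $4$, and Wiscons' theorem excludes $4$. Hence $N/Z(N) \simeq \PSL_2(\F)$, on which $G$ acts by inner automorphisms \cite[Theorem 8.4]{BN}. The kernel of this action has rank at most $1$, so it is finite by semisimplicity, and $G = N$.

Finally we need one fact on algebraic groups. It holds because a connected irreducible group is reductive with scalar centre, and because the irreducible representations of dimension at most $3$ are known (see \cite[Chapters 15 and 16]{MT}).

\begin{closedgroups}
Let $\K$ be algebraically closed, $n \in \{2,3\}$, and $\Gamma \leq \GL_n(\K)$ be Zariski-closed, connected, and irreducible. Then $\Gamma \leq \Gamma' \cdot \K^\times$. Moreover either $\Gamma' = \SL_n(\K)$, or $n = 3$, the characteristic is not $2$, and $\Gamma'$ is $\PSL_2(\K)$ in its adjoint action.
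\end{closedgroups}

\subsection{Three Easy Generalities}

The first is a substitute for Zariski density.

\begin{lemma}\label{l:density}
Let $G$ be a connected group, $V$ a $G$-module, $W \leq V$ a definable subgroup, and $X \subseteq V$ a definable set. If $gX \subseteq W$ for generic $g$, then $gX \subseteq W$ for all $g$. If in addition $V$ is irreducible and $W < V$, then $X$ is finite.
\end{lemma}
\begin{proof}
The set $D = \{g : gX \subseteq W\}$ is generic. The $G$-invariant group $W_0 = \bigcap_{h \in G} hW$ is a finite intersection $h_1W \cap \dots \cap h_kW$. By connectedness there is $g \in h_1D \cap \dots \cap h_kD$. Then $gX \subseteq W_0$, so $X \subseteq W_0$, and both claims follow.
\end{proof}

\begin{lemma}\label{l:fixed}
Let $G$ be a connected group acting non-trivially on an irreducible module $V$, and let $\overline{V} = V/C_V(G)$. Then $C_{\overline{V}}(G) = 0$. If $\overline{V}$ is linear, then $C_V(G) = 0$.
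\end{lemma}
\begin{proof}
The group $C_V(G)$ is finite. For $v$ outside it, $[G,v]$ is a non-zero submodule and hence equals $V$. So $\overline{V}$ is a simple $\Z[G]$-module with no non-zero fixed point.

If $\overline{V}$ is linear, it is finite-dimensional over the division ring $\Delta = \End_{\Z[G]}(\overline{V})$. By Jacobson's density theorem $\Z[G]$ maps onto the simple ring $\End_\Delta(\overline{V})$, and therefore so does its augmentation ideal. Let $r$ in this ideal act on $\overline{V}$ as the identity. Then $(1-r)V$ is connected and finite, so $r$ is the identity on $V$. But $r$ kills $C_V(G)$.
\end{proof}

\begin{lemma}\label{l:abelian}
Let $A$ be a connected abelian group fixing a non-zero element $v$ of an $A$-module $V$. Then $C_V(A)$ is infinite and $[A,V] < V$.
\end{lemma}
\begin{proof}
Let $I$ be the augmentation ideal of the commutative ring $\Z[A]$, and take a composition series of $V$, of length $\ell$. On a non-trivial factor $X \simeq \K_+$ the ideal $I$ acts by scalars, and $I \cdot 1 = X$ by irreducibility. So some element of $1 + I$ kills $X$. Let $e$ be the product of these elements, one for each non-trivial factor. Then $eI$ kills every factor, so $I^\ell e^\ell V = 0$; and $ev = v$, so $e^\ell V \neq 0$. It follows that $IV \neq V$. Moreover the last non-zero submodule of the form $I^k e^\ell V$ is infinite and centralised by $A$.
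\end{proof}

\section{The Proof}

We establish the criterion in \S\ref{s:criterion} and identify the linear groups in \S\ref{s:linear}. In \S\ref{s:linearisation} we prove that every irreducible module of rank at most $3$ with non-trivial action is linear.

\subsection{A Linearity Criterion}\label{s:criterion}

An additive map $c$ from a $\K$-vector space to an $\F$-vector space is \emph{semilinear} if there is a field isomorphism $\sigma \colon \K \to \F$ with $c(\lambda x) = \sigma(\lambda) c(x)$ for all $\lambda$ and $x$.

\begin{proposition}\label{p:criterion}
Let $G$ be a connected group and $V$ an irreducible $G$-module with $C_V(G) = 0$. Let $X$ and $Y$ be definable, one-dimensional vector spaces over infinite definable fields $\K$ and $\F$, and let $\iota \colon X \to V$ and $\pi \colon V \to Y$ be non-zero, definable, additive maps. If $\pi g \iota \colon X \to Y$ is semilinear for generic $g \in G$, then $V$ is linear.
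\end{proposition}
\begin{proof}
By Lemma~\ref{l:density}, $\pi g \iota \neq 0$ for generic $g$. So on a generic definable subset of $G$, the map $\pi g \iota$ determines its isomorphism $\sigma_g \colon \K \to \F$, uniformly definably in $g$. Two definable isomorphisms which agree on the algebraic closure of the prime field agree on an infinite definable subfield, hence everywhere. There are thus at most $2^{\aleph_0}$ maps $\sigma_g$, and by saturation only finitely many. Hence $\sigma_g$ has a constant value $\sigma$ on a generic set.

Fix $\lambda \in \K$ and $x \in X$. Apply Lemma~\ref{l:density} in $V \times V$ to the point $(\iota(\lambda x), \iota(x))$ and the subgroup $\{(v,w) : \pi(v) = \sigma(\lambda)\pi(w)\}$. This gives
\[\pi g \iota(\lambda x) = \sigma(\lambda)\, \pi g \iota(x) \qquad \text{for \emph{all} } g \in G.\]

Now $G$ acts linearly, by right translation, on the $\F$-vector space of all functions from $G$ to $Y$. Map $V$ to this space by $\Phi(v) = (g \mapsto \pi(gv))$. The map $\Phi$ is additive and equivariant. Its kernel is definable, invariant, and proper, hence finite, hence contained in $C_V(G) = 0$. By the displayed identity $\Phi(\iota X)$ is an $\F$-subspace. Since $V = \sum_{g} g\iota X$, so is $\Phi(V)$.

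Thus $V$ inherits a $G$-invariant $\F$-vector space structure. It is definable, because $v = \mu w$ if and only if $\pi(gv) = \mu\,\pi(gw)$ for all $g \in G$.
\end{proof}

\subsection{The Linear Case}\label{s:linear}

A definable subgroup of $\GL_n(\K)$ need not be closed, since the field may carry extra structure. However, closed subgroups are definable, so a connected group has connected Zariski closure. In particular, a polynomial function which takes finitely many values on a connected group is constant on its closure.

\begin{proposition}\label{p:linear}
Let $\K$ be a field of rank $1$, $n \in \{2,3\}$, and $G \leq \GL_n(\K)$ be connected and irreducible. Then $G = G' \cdot Z(G)$, and $G'$ is either $\SL_n(\K)$ or, when $n = 3$, $\PSL_2(\K)$ in its adjoint action.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the Zariski closure of $G$. By the list of closed irreducible groups it suffices to show $G' = \Gamma'$. The group $G'$ is connected and dense in $\Gamma'$, so it is non-soluble and has rank at least $3$. This settles the cases where $\Gamma'$ is $\SL_2(\K)$ or $\PSL_2(\K)$, which are connected of rank $3$. Replacing $G$ by $G'$, we suppose that $G$ is a proper, dense, connected subgroup of $\SL_3(\K)$, and seek a contradiction.

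\begin{step}\label{st:trace}
The trace takes finitely many values on the elements of $G$ which fix a non-zero vector.
\end{step}
\begin{proofstep}
Such an element has eigenvalues $1, \lambda, \lambda^{-1}$. Suppose that $\lambda$ is not a root of unity. Then in a suitable basis $G$ has infinite intersection with $T = \{\diag(1,t,t^{-1})\}$, which is connected of rank $1$; so $T \leq G$. The $G$-conjugates of $T$ generate an infinite closed subgroup, which by density is normal in $\SL_3(\K)$. Then $G = \SL_3(\K)$, a contradiction. So the definable set of traces in question is countable, hence finite.
\end{proofstep}

\begin{step}\label{st:eigenspace}
No non-scalar element of $G$ has a two-dimensional eigenspace. In particular $G$ has no involutions.
\end{step}
\begin{proofstep}
Write such an element as $s = \mu(1 + x \otimes \varphi)$, with $x$ a non-zero vector and $\varphi$ a non-zero linear form. For $g \in G$, the elements $s$ and $gsg^{-1}$ have a common $\mu$-eigenvector, and $s^{-1}gsg^{-1}$ fixes it. By Step~\ref{st:trace} the function
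\[g \mapsto \tr(s^{-1}gsg^{-1}) = 3 + \frac{\varphi(x)^2 - \varphi(gx)\,\varphi(g^{-1}x)}{1 + \varphi(x)}\]
is constant on $\SL_3(\K)$. This is absurd, since $\varphi(gx)\varphi(g^{-1}x)$ vanishes for some $g \in \SL_3(\K)$ but not for all. Finally, an involution of $\SL_3(\K)$ is non-scalar and has a two-dimensional eigenspace, in every characteristic.
\end{proofstep}

\begin{step}
Contradiction.
\end{step}
\begin{proofstep}
Let $v \neq 0$ and $H = C_G^\circ(v)$. By Step~\ref{st:trace} the trace is constantly $3$ on $H$, so all elements of $H$ are unipotent. By Kolchin's theorem $H$ is upper unitriangular in some basis. The homomorphism $h \mapsto h_{12}$ is injective on $H$ by Step~\ref{st:eigenspace}. Hence $\rk H \leq 1$ and $\rk G \leq 4$.

By density $G$ is semisimple, and the stabiliser of a point of the projective plane is a proper subgroup of corank at most $2$. By $(\ast)$, $G/Z(G) \simeq \PSL_2(\F)$. As $Z(G)$ is finite, $G$ has an involution, against Step~\ref{st:eigenspace}.
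\end{proofstep}

Thus $G' = \Gamma'$ in all cases.
\end{proof}

\subsection{Linearisation}\label{s:linearisation}

In a module, we call \emph{line}, \emph{plane}, and \emph{hyperplane} a connected subgroup of rank $1$, of rank $2$, and of corank $1$ respectively. Two distinct lines have finite intersection, but this intersection need not be zero.

\begin{proposition}\label{p:linearity}
Let $G$ be a connected group acting non-trivially on an irreducible module $V$ of rank $n \leq 3$. Then $V$ is linear.
\end{proposition}
\begin{proof}
Take a counterexample with $n$ least, and subject to this with $\rk G$ least. By Lemma~\ref{l:fixed} we may assume $C_V(G) = 0$, and we may assume that the action is faithful. By Zilber's Linearisation Theorem, $G$ is semisimple. For $v \in V \setminus \{0\}$ put $H_v = C_G^\circ(v)$, a proper subgroup of corank at most $n$. A subgroup of $G$ is \emph{reducible} if it acts reducibly on $V$.

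\begin{step}\label{st:stabilisers}
Each $H_v$ is trivial or reducible, and $n \geq 2$.
\end{step}
\begin{proofstep}
If $H_v$ is non-trivial and irreducible, then by minimality $V$ is a linear $H_v$-module over some field $\K$. Now $H_v$ centralises the submodule $\K v$, which must be $V$: this contradicts faithfulness. If $n = 1$ then no subgroup is reducible, so $H_v = 1$ and $\rk G \leq 1$, against semisimplicity.
\end{proofstep}

The rank $1$ case provides the one-dimensional spaces needed in Proposition~\ref{p:criterion}.

\begin{definition*}[and Observations]
Let $X = V_2/V_1$ have rank $1$, where $V_1 < V_2 \leq V$ are connected, and let $N$ be the connected component of $N_G(V_1) \cap N_G(V_2)$. Call $X$ \emph{active} if $N$ acts non-trivially on it. By minimality $X$ is then a linear $N$-module, one-dimensional over a field $\K_X \subseteq \End(X)$ of rank $1$. Every connected subgroup of $N$ which acts non-trivially on $X$ induces exactly $\K_X^\times$, so $\K_X$ is canonical. Semilinearity of maps between active sections refers to these fields.
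\begin{itemize}
\item[(a)] If $X$ is active and $g \in G$, then $gX$ is active and $g \colon X \to gX$ is semilinear.
\item[(b)] Let a connected subgroup $S \leq G$ normalise two sections $X$ and $Y$ of rank $1$, and act non-trivially on one of them. Let $c \colon X \to Y$ be a non-zero, definable, $S$-equivariant homomorphism. Then both sections are active and $c$ is a semilinear bijection.
\end{itemize}
Claim (a) is transport of structure. In (b), the map $c$ is onto with finite kernel, so $S$ acts non-trivially on both sections. It is then transitive on $X \setminus \{0\}$, so $\ker c = 0$; and $c$ conjugates $\K_X^\times$ onto $\K_Y^\times$.
\end{definition*}

Each of the next three steps applies Proposition~\ref{p:criterion}.

\begin{step}\label{st:centre}
If $n = 3$, there is no connected subgroup $A \leq G$ such that $[A,V]$ is a line.
\end{step}
\begin{proofstep}
Suppose that $L = [A,V]$ is a line. Fix $a \in A \setminus \{1\}$, let $g$ be generic, and put $A_1 = gAg^{-1}$. By Lemma~\ref{l:density}, $gL \neq L$ and $A$ centralises neither $gL$ nor $g^{-1}L$. Therefore
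\[[A, gL] = L \quad\text{and}\quad [A_1, L] = gL.\]
The connected group $H = \langle A, A_1 \rangle$ acts on the plane $W = L + gL$. We claim that $L$ is active and that $a - 1 \colon gL \to L$ is semilinear.

Suppose that $W$ is an irreducible $H$-module. By minimality it is linear over some field $\F$. Now $L = [A,W]$ and $gL = [A_1,W]$ are subspaces, so $W \simeq \F^2$, and $H$ induces at least $\SL_2(\F)$ on it by Proposition~\ref{p:linear}. In $\SL_2(\F)$ the stabiliser of a one-dimensional subspace induces $\F^\times$ on it. So $L$ and $gL$ are active and their scalars are those of $\F$. As $a - 1$ is $\F$-linear on $W$, the claim holds.

Suppose instead that $H$ normalises a line $M < W$. By the displayed equalities $M$ is neither $L$ nor $gL$, and both $A$ and $A_1$ act non-trivially on $W/M$. By (b), applied to $A$ and to $A_1$, the projections $L \to W/M$ and $gL \to W/M$ are semilinear bijections of active sections. They carry $a - 1 \colon gL \to L$ to the endomorphism $a - 1$ of $W/M$, which is a scalar. The claim holds again.

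By (a), $(a-1)g \colon L \to L$ is semilinear. Proposition~\ref{p:criterion}, with $\iota$ the inclusion of $L$ and $\pi = a - 1 \colon V \to L$, shows that $V$ is linear: a contradiction.
\end{proofstep}

\begin{step}\label{st:axis}
If $n = 3$, no non-trivial connected subgroup $A \leq G$ centralises a plane.
\end{step}
\begin{proofstep}
Suppose that $A$ centralises a plane $P$; we may take $A$ abelian. For $a \in A \setminus \{1\}$, the image $(a-1)V$ is an $A$-invariant line. If it is not in $P$, then $V = P + (a-1)V$ and $[A,V] = (a-1)V$, against Step~\ref{st:centre}. So $[A,V] \leq P$, and by the same step $[A,V] = P$.

Fix $a \in A \setminus \{1\}$ and let $g$ be generic, so that $gP \neq P$. The group $H = \langle A, gAg^{-1} \rangle$ centralises the line $M = (P \cap gP)^\circ$ and acts on $W = V/M$. Since $A$ centralises $[A,W] = P/M$, this is the only $A$-invariant line of $W$. Likewise $gP/M$ is the only line invariant under $gAg^{-1}$. Hence $W$ is an irreducible $H$-module. As in Step~\ref{st:centre}, $W \simeq \F^2$ with $P/M$ and $gP/M$ as subspaces, and $H$ induces at least $\SL_2(\F)$. So the quotients $V/P$ and $V/gP$ are active and their scalars are those of $\F$.

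Let $\iota \colon V/P \to V$ be induced by $a - 1$, and let $\pi \colon V \to V/P$ be the projection. Then $\pi g^{-1} \iota$ is the $\F$-linear map $V/P \to V/gP$ induced by $a - 1$, followed by $g^{-1} \colon V/gP \to V/P$. It is semilinear by (a). As $g^{-1}$ is generic, Proposition~\ref{p:criterion} gives a contradiction.
\end{proofstep}

\begin{step}\label{st:flag}
If a connected subgroup $B \leq G$ normalises a line $L$ and a hyperplane $P$, not necessarily incident, then $2 \rk B \leq \rk G$.
\end{step}
\begin{proofstep}
Suppose not, and let $g$ be generic. Then $S = (B \cap gBg^{-1})^\circ$ is non-trivial. It does not centralise the plane $L + gL$, by faithfulness if $n = 2$ and by Step~\ref{st:axis} if $n = 3$. So it acts non-trivially on $L$ or on $gL$. In the first case $g^{-1}Sg = (B \cap g^{-1}Bg)^\circ$ acts non-trivially on $g^{-1}L$. Replacing $g$ by $g^{-1}$ if necessary, we may therefore assume that $S$ acts non-trivially on $gL$.

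The projection $\pi \colon V \to V/P$ is $S$-equivariant, and it is non-zero on $gL$ by Lemma~\ref{l:density}. By (b) and (a), both $L$ and $V/P$ are active and $\pi g \colon L \to V/P$ is semilinear. Proposition~\ref{p:criterion} gives a contradiction.
\end{proofstep}

It remains to find a subgroup which is too large for Step~\ref{st:flag}. Call a connected subgroup $U \leq G$ \emph{unipotent} if it centralises the factors of a finite series of $U$-submodules from $0$ to $V$. Recall from \S\ref{s:prerequisites} that a connected soluble subgroup $H$ acts by scalars on the factors of an $H$-composition series. So $H'$ is unipotent, and the unipotent subgroups of $H$ together generate a unipotent group.

\begin{step}\label{st:rank}
$\rk G \geq 4$.
\end{step}
\begin{proofstep}
Otherwise $G/Z(G) \simeq \PSL_2(\F)$ has rank $3$, so $G$ has a connected, soluble, non-abelian subgroup $B$ of rank $2$. As $B'$ is non-trivial and unipotent, $C_V^\circ(B')$ and $[B',V]$ are non-zero, proper $B$-submodules. The first is a line and the second a hyperplane: this is clear if $n = 2$, and follows from Steps~\ref{st:axis} and~\ref{st:centre} if $n = 3$. This contradicts Step~\ref{st:flag}.
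\end{proofstep}

In particular every $H_v$ is non-trivial, hence reducible by Step~\ref{st:stabilisers}.

\begin{step}\label{st:soluble}
If $n = 3$, every connected, reducible subgroup $H \leq G$ is soluble.
\end{step}
\begin{proofstep}
Otherwise we may assume that $H$ is perfect and non-trivial. It centralises its composition factors of rank $1$, on which it acts by scalars, but it does not centralise all factors. So $V$ has a trivial factor of rank $1$ and a non-trivial factor $W$ of rank $2$. By minimality and Proposition~\ref{p:linear}, $H$ induces $\SL_2(\F)$ on $W \simeq \F^2$. The kernel $C_H(W)$ is finite, by Step~\ref{st:centre} if $W$ is a quotient of $V$ and by Step~\ref{st:axis} if it is a submodule. Let $U$ be the connected component of the preimage in $H$ of a root subgroup. It has rank $1$, and $[U,W]$ is a line.

Suppose that $\F$ does not have characteristic $2$. An element $z \in H$ inverting $W$ lies in a finite normal subgroup, so it is central in $H$. The $H$-endomorphism $z - 1$ is bijective on $W$ and zero on the other factor, so $V$ is the direct sum of the two. Then $[U,V]$ is a line, against Step~\ref{st:centre}.

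Suppose that $\F$ has characteristic $2$. Then $2V$ is a proper $G$-submodule, so $2V = 0$. Squaring maps the connected abelian group $U$ into the finite group $C_H(W)$, so $U$ has exponent $2$. Hence $(u-1)^2 = 0$ for all $u \in U$. Let $0 < V_1 < V_2 < V$ be a series with factors of rank $1$ centralised by $U$. If $u$ does not centralise $V/V_1$, then $V_2 = (u-1)V + V_1$, and $u$ centralises $V_2$. So $U$ is the union of its subgroups $C_U(V/V_1)$ and $C_U(V_2)$, and equals one of them. This contradicts Step~\ref{st:centre} or Step~\ref{st:axis}.
\end{proofstep}

\begin{step}\label{st:large}
Some connected subgroup $B$ of corank at most $2$ normalises a line and a hyperplane.
\end{step}
\begin{proofstep}
If $n = 2$, take $B = H_v$. So let $n = 3$.

Unipotent subgroups are abelian. Indeed, if $U$ is unipotent then $[U',V] \leq [U,[U,V]]$ has rank at most $1$, so $U' = 1$ by Step~\ref{st:centre}. If $G$ has a non-trivial unipotent subgroup, let $A$ be one. If it has none, then connected reducible subgroups are abelian by Step~\ref{st:soluble}, and we let $A$ be any $H_v$. In both cases $A$ is non-trivial, connected, and abelian, and it fixes a non-zero vector. Moreover, by Step~\ref{st:soluble}:
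\begin{itemize}
\item[$(\dagger)$] the conjugates of $A$ which lie in a given connected, reducible subgroup commute with each other.
\end{itemize}
We also record a consequence of Lemma~\ref{l:abelian} and Steps~\ref{st:centre} and~\ref{st:axis}:
\begin{itemize}
\item[$(\ddagger)$] if a non-trivial, connected, abelian subgroup $E$ fixes a non-zero vector, then $C_V^\circ(E)$ is a line and $[E,V]$ is a plane.
\end{itemize}

Let $L$ be the line $C_V^\circ(A)$, and let $B = N_G^\circ(L) \geq A$. The $B$-conjugates of $A$ generate a group $E$ which centralises $L$, and which is abelian by $(\dagger)$. By $(\ddagger)$, $[E,V]$ is a plane, and $B$ normalises it.

Now suppose that $0 \neq w \in L \cap gL$ for some $g \in G$. Then $\langle A, gAg^{-1} \rangle \leq H_w$ is abelian by $(\dagger)$ and centralises a line by $(\ddagger)$. This line is both $L$ and $gL$. So distinct translates of $L$ meet only in $0$. They form a family of rank $\cork B$, whence $\cork B + 1 \leq \rk V = 3$.
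\end{proofstep}

\begin{step}
Contradiction.
\end{step}
\begin{proofstep}
With $B$ as in Step~\ref{st:large}, Step~\ref{st:flag} gives $2(\rk G - 2) \leq 2 \rk B \leq \rk G$. So $\rk G \leq 4$, and $B$ is proper. By $(\ast)$, $\rk G = 3$, against Step~\ref{st:rank}.
\end{proofstep}

There is therefore no counterexample.
\end{proof}

\subsection{Conclusion}

Let $G$ and $V$ be as in the Theorem. By Proposition~\ref{p:linearity}, $V$ is linear over some field $\K$. We have $\dim V \cdot \rk \K = 3$, and $\dim V > 1$ since $G$ is not abelian. So $\rk \K = 1$ and $G$ is a connected, irreducible subgroup of $\GL_3(\K)$. Proposition~\ref{p:linear} gives the two alternatives, the first product being direct because $\PSL_2(\K)$ has trivial centre.\qed

\end{document}
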